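# A short proof that Dietz closures are big Cohen–Macaulay module closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** R.G. proved that every Dietz closure on a local domain is contained in the module closure of a big Cohen–Macaulay module. She deduced that a local domain with a Dietz closure is regular if and only if all its Dietz closures are trivial. We give short proofs of both theorems, directly from the axioms. Instead of constructing the big Cohen–Macaulay module itself, we construct a module whose character dual it is. This needs no phantom extensions, works over any Noetherian local ring, and gives equality in place of containment, which answers a question of R.G.

## 1. Introduction

### Definitions

Let $(R,\mathfrak m,k)$ be a commutative Noetherian local ring. A *finite* module is a finitely generated $R$-module.

A *parameter pair* is a pair $(J,y)$ with $J=(x_1,\dots,x_i)$, where $i\ge 0$ and $x_1,\dots,x_i,y$ is part of a system of parameters. A module $B$ is (balanced) *big Cohen–Macaulay* if $B\neq\mathfrak mB$ and $y$ acts injectively on $B/JB$ for every parameter pair $(J,y)$.

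A *closure operation* $\mathrm{cl}$ assigns to each submodule $N$ of each finite module $M$ a submodule $N^{\mathrm{cl}}_M\supseteq N$ of $M$, and is idempotent and order-preserving in $N$. It is *trivial* if $N^{\mathrm{cl}}_M=N$ always. It is a *Dietz closure* if the following axioms hold for finite modules.

* **(D1)** $f(N^{\mathrm{cl}}_M)\subseteq f(N)^{\mathrm{cl}}_W$ for every homomorphism $f\colon M\to W$.
* **(D2)** If $N^{\mathrm{cl}}_M=N$, then $0^{\mathrm{cl}}_{M/N}=0$.
* **(D3)** $\mathfrak m^{\mathrm{cl}}_R=\mathfrak m$.
* **(D4)** If $(J,y)$ is a parameter pair, $f\colon M\to R/J$ is surjective, and $f(v)=y+J$, then $(Rv)^{\mathrm{cl}}_M\cap\ker f\subseteq (Jv)^{\mathrm{cl}}_M$.

For any module $B$, write $BN$ for the image of $B\otimes N$ in $B\otimes M$. The *module closure* $\mathrm{cl}_B$ is defined by
$$N_M^{\mathrm{cl}_B}=\{u\in M: b\otimes u\in BN\text{ for all }b\in B\}.$$
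For an ideal $I$, this gives $I_R^{\mathrm{cl}_B}=\{r: rB\subseteq IB\}$. In general, by right exactness of the tensor product,
$$u\in N_M^{\mathrm{cl}_B}\iff b\otimes\bar u=0\ \text{ in }B\otimes(M/N)\text{ for all }b\in B. \tag{1}$$

### Previous results

Dietz [D1, Theorems 3.16 and 4.2] proved that a complete local domain with a Dietz closure has a big Cohen–Macaulay module, and that $\mathrm{cl}_B$ is a Dietz closure for every such module $B$. His arguments do not need completeness.

The main theorems of R.G. [RG] concern a local domain $R$. We use the numbering of the arXiv version.

1. Every Dietz closure on $R$ is contained in $\mathrm{cl}_B$ for some big Cohen–Macaulay module $B$ (Theorem 5.1).
2. If $R$ has a Dietz closure, then $R$ is regular if and only if all its Dietz closures are trivial (Theorems 5.9 and 5.10).

She asked whether every Dietz closure is *equal* to a big Cohen–Macaulay module closure, or to any module closure at all (Question 5.5(1)).

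The known proof of the first theorem starts from $R$ and alternates two kinds of module modification. Its difficulty is to show that the limit satisfies $B\ne\mathfrak mB$. For this it uses Dietz's theory of phantom extensions [D1, §§2–3], a reduction to finite sequences of modifications, and a computation with presentation matrices for each kind of modification.

The known proof of the second theorem also uses Hochster's theorems on approximately Gorenstein rings, a splitting criterion involving the injective hull of $k$, and a separate argument in dimension one.

Dietz [D2] later gave a matrix-free treatment of his part of the argument, still through phantom extensions. Subsequent work such as [PR] and [BHM, §9] builds on these results. I know of no other proof of R.G.'s theorems and no earlier answer to her question.

### What is new

**Theorem A.** *The Dietz closures on a Noetherian local ring are exactly the operations $\mathrm{cl}_B$ with $B$ big Cohen–Macaulay.*

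**Theorem B.** *Let $R$ be a Noetherian local ring that has a Dietz closure. Then $R$ is regular if and only if every Dietz closure on $R$ is trivial.*

These contain both theorems of R.G., remove the domain hypothesis, and answer her question. By Theorem A, the hypothesis of Theorem B holds whenever $R$ has a big Cohen–Macaulay module. Such modules exist by Hochster [Ho] in equal characteristic and by André [A] in general. We do not use those existence theorems.

The main contribution is the proof. We enlarge a module $C$ by solving equations $Jw=0$, $yw=c$, and then take its dual $B$. One application of (D4) shows that each enlargement is *injective*. A copy of $k$ placed in $C$ at the start therefore survives, and $B\neq\mathfrak mB$ follows at once. This replaces the theory of phantom extensions and both matrix computations. In Theorem B, a socle element of a parameter quotient replaces the theory of approximately Gorenstein rings.

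No result of [RG], [D1] or [D2] is assumed. Theorem A uses only elementary module theory. Theorem B also uses three textbook results, stated in Section 3.

## 2. Proof of Theorem A

Fix a Dietz closure $\mathrm{cl}$. Call a module $C$, not necessarily finite, *separated* if for all finite modules $N\subseteq M$, every homomorphism $M\to C$ that kills $N$ also kills $N^{\mathrm{cl}}_M$.

**Lemma 1.** *For finite modules $L\subseteq W$, the module $W/L^{\mathrm{cl}}_W$ is separated. Direct sums and directed limits of separated modules are separated.*

*Proof.* Put $C=W/L^{\mathrm{cl}}_W$. Idempotence and (D2) give $0^{\mathrm{cl}}_C=0$. If $\varphi\colon M\to C$ kills $N$, then (D1) gives $\varphi(N^{\mathrm{cl}}_M)\subseteq 0^{\mathrm{cl}}_C=0$.

For a direct sum, check each coordinate. For a directed limit, any map $M/N\to\varinjlim C_i$ factors through some $C_i$, because $M/N$ is finitely presented. ∎

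**Lemma 2.** *Let $C$ be separated, let $(J,y)$ be a parameter pair, and let $c\in C$ satisfy $Jc=0$. Then $C$ embeds in a separated module containing an element $w$ with $Jw=0$ and $yw=c$.*

*Proof.* For each finite submodule $A\subseteq C$ containing $c$, put
$$M_A=A\oplus R/J,\qquad v=(-c,\;y+J),\qquad Q_A=M_A/(Rv)^{\mathrm{cl}}_{M_A}.$$
The projection $M_A\to R/J$ is surjective, has kernel $A$, and sends $v$ to $y+J$. Since $Jv=0$, axiom (D4) gives
$$(Rv)^{\mathrm{cl}}_{M_A}\cap A\subseteq 0^{\mathrm{cl}}_{M_A}.$$
The other projection $M_A\to A\subseteq C$ kills $0^{\mathrm{cl}}_{M_A}$, because $C$ is separated, and it is the identity on $A$. So the intersection is zero, and $A\to Q_A$ is injective.

By (D1), each inclusion $A\subseteq A'$ induces a map $Q_A\to Q_{A'}$. Passing to the directed limit gives an injection $C\to\varinjlim Q_A$, whose target is separated by Lemma 1. Let $w$ be the image of $(0,1+J)$. Then $Jw=0$, and $yw-c$ is the image of $v$, which is zero. ∎

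### Every Dietz closure has the form $\mathrm{cl}_B$

**Step 1: take a union.** Let $C_0$ be the direct sum of one module from each isomorphism class of finite separated modules. By Lemma 1, $C_0$ is separated and contains a copy of every $M/N^{\mathrm{cl}}_M$. By (D3), it contains a copy of $k$.

Given a separated module $C_n$, well-order the set of triples $(J,y,c)$ in which $(J,y)$ is a parameter pair and $c\in(0:_{C_n}J)$. Apply Lemma 2 to these triples in succession, taking unions at limit stages. Let $C_{n+1}\supseteq C_n$ be the union of the resulting chain, and put $C=\bigcup_{n\ge0}C_n$.

All these unions are separated by Lemma 1. Each element of $C$ lies in some $C_n$, so
$$y\,(0:_CJ)=(0:_CJ)\qquad\text{for every parameter pair }(J,y). \tag{2}$$

**Step 2: dualize.** For a module $X$, let $X^\vee=\operatorname{Hom}_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$, with its usual $R$-module structure. This functor is exact, and an element of $X$ killed by every member of $X^\vee$ is zero. Set
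$$B=C^\vee .$$
For each finite module $L$ there is a natural $R$-linear isomorphism
$$B\otimes_R L\ \xrightarrow{\ \sim\ }\ \operatorname{Hom}_R(L,C)^\vee,\qquad b\otimes u\longmapsto\bigl(\varphi\mapsto b(\varphi(u))\bigr). \tag{3}$$
Indeed, both sides are right exact in $L$, and the map is an isomorphism for finite free $L$.

Taking $L=R/I$ gives $B/IB\cong(0:_CI)^\vee$. The dual of a surjection is an injection, so (2) shows that $y$ acts injectively on $B/JB$ for every parameter pair. Since $C$ contains $k$, we also have $B/\mathfrak mB\cong(0:_C\mathfrak m)^\vee\ne0$. Thus $B$ is big Cohen–Macaulay.

Taking $L=M/N$ in (3) and using (1), we find that $u\in N^{\mathrm{cl}_B}_M$ if and only if $b(\varphi(\bar u))=0$ for all $b\in C^\vee$ and all $\varphi\colon M/N\to C$. Hence
$$N^{\mathrm{cl}_B}_M=\bigcap\{\ker\varphi\;:\;\varphi\in\operatorname{Hom}_R(M,C),\ \varphi(N)=0\}.$$
This intersection contains $N^{\mathrm{cl}}_M$ because $C$ is separated. It is contained in $N^{\mathrm{cl}}_M$ because $M/N^{\mathrm{cl}}_M$ embeds in $C$. Therefore $\mathrm{cl}=\mathrm{cl}_B$.

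### The converse

This direction is due to Dietz [D1, Theorem 4.2]. We include his argument for completeness.

Let $B$ be big Cohen–Macaulay. By definition, $N_M^{\mathrm{cl}_B}$ is the largest submodule $N'\subseteq M$ with $BN'\subseteq BN$. It follows that $\mathrm{cl}_B$ is a closure operation. Axiom (D1) follows by applying $1\otimes f$, axiom (D2) follows from (1), and axiom (D3) follows from $B\neq\mathfrak mB$.

For (D4), let $u\in(Rv)^{\mathrm{cl}_B}_M\cap\ker f$ and $b\in B$. Then $b\otimes u=b'\otimes v$ for some $b'\in B$. Applying $1\otimes f$ gives $yb'\in JB$, so $b'\in JB$. Thus $b\otimes u\in B(Jv)$, as required. ∎

## 3. Proof of Theorem B

We use the following standard facts.

* **Krull's intersection theorem** [M, §8]. For finite modules $N\subseteq M$, we have $N=\bigcap_n(N+\mathfrak m^nM)$.
* **Koszul homology** [M, Theorem 16.5]. If a sequence $\mathbf x$ in $\mathfrak m$ is regular on a module $X$, then $H_i(\mathbf x;X)=0$ for $i>0$. Conversely, if $X\neq0$ is finite and $H_1(\mathbf x;X)=0$, then $\mathbf x$ is regular on $X$.
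* **The Auslander–Buchsbaum–Serre theorem** [M, §19]. If $k$ has finite projective dimension, then $R$ is regular.

### Regular implies trivial

Let $R$ be regular and let $\mathrm{cl}$ be a Dietz closure. By Theorem A, $\mathrm{cl}=\mathrm{cl}_B$ with $B$ big Cohen–Macaulay. The Koszul complex on a regular system of parameters $\mathbf x$ resolves $k$, so
$$\operatorname{Tor}_1(B,k)=H_1(\mathbf x;B)=0.$$
By induction on length, $\operatorname{Tor}_1(B,-)$ vanishes on all modules of finite length.

Let $N\subseteq M$ be finite and let $u\in M\setminus N$. Choose $n$ such that the image $\bar u$ of $u$ in $L=M/(N+\mathfrak m^nM)$ is nonzero. The module $B\otimes R\bar u$ is nonzero, since it maps onto $B\otimes k$. It embeds in $B\otimes L$, since $L/R\bar u$ has finite length.

So $b\otimes\bar u\neq0$ in $B\otimes L$ for some $b\in B$. As $L$ is a quotient of $M/N$, equation (1) gives $u\notin N^{\mathrm{cl}}_M$. Thus $\mathrm{cl}$ is trivial.

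### Trivial implies regular

Suppose that $R$ has a Dietz closure and that all its Dietz closures are trivial. By Theorem A, there is a big Cohen–Macaulay module $B$ with $\mathrm{cl}_B$ trivial. If $(J,y)$ is a parameter pair and $yr\in J$, then $yrB\subseteq JB$. Hence $rB\subseteq JB$, and $r\in J_R^{\mathrm{cl}_B}=J$. So $R$ is Cohen–Macaulay.

Suppose that $R$ is not regular. Let $d=\dim R$, let $F_\bullet$ be the minimal free resolution of $k$, and put
$$X=\operatorname{im}(F_{d+1}\to F_d)\subseteq\mathfrak mF_d.$$
Then $X\ne0$ by the Auslander–Buchsbaum–Serre theorem, and $X\neq\mathfrak mX$ by Nakayama's lemma.

Let $\mathbf x$ be any system of parameters and put $\mathfrak q=(\mathbf x)$. The Koszul complex on $\mathbf x$ is a free resolution of $R/\mathfrak q$ of length $d$. Since $F_d/X$ is the $d$-th syzygy of $k$,
$$\operatorname{Tor}_i(R/\mathfrak q,\,F_d/X)\cong\operatorname{Tor}_{d+i}(R/\mathfrak q,\,k)=0\qquad(i\ge1). \tag{4}$$

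The case $i=2$ gives $H_1(\mathbf x;X)=\operatorname{Tor}_1(R/\mathfrak q,X)=0$. As $\mathbf x$ was arbitrary, $X$ is big Cohen–Macaulay. By Theorem A, $\mathrm{cl}_X$ is a Dietz closure.

The case $i=1$ gives $X\cap\mathfrak qF_d=\mathfrak qX$. Since $R/\mathfrak q$ is a nonzero Artinian ring, there is an $s\in R\setminus\mathfrak q$ with $s\mathfrak m\subseteq\mathfrak q$. Then
$$sX\subseteq X\cap s\mathfrak mF_d\subseteq X\cap\mathfrak qF_d=\mathfrak qX .$$
So $s\in\mathfrak q_R^{\mathrm{cl}_X}\setminus\mathfrak q$, contradicting the triviality of $\mathrm{cl}_X$. Therefore $R$ is regular. ∎

## 4. Sources of the ideas

Adjoining solutions of equations and passing to a limit is Hochster's method of modifications [Ho], applied here on the dual side. The isomorphism (3) is classical. Dual notions of depth have been used in the study of big Cohen–Macaulay modules, for example in [Bi].

Separated modules play the role of torsion-free objects in the correspondence between closure operations and radicals described in [Ep]. Passing from finite to arbitrary modules, as in Lemma 2, resembles the finitistic extension of a closure in [D2, §1].

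The first half of Section 3 is the finite-length part of the known fact that big Cohen–Macaulay modules over regular local rings are faithfully flat [HH]. R.G. notes that this fact applies here, and the use of a syzygy of $k$ in the second half is also hers [RG]. The socle computation adapts a standard argument showing that high syzygies have no free summands; compare [Ei, §0].
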